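# A short proof of the Crisp–Wiest embedding theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crisp and Wiest proved that an explicit homomorphism from a right-angled Artin group to a mapping class group is a quasi-isometric embedding. We give a short proof of their theorem, for the same homomorphism and in the same generality. A ping-pong lemma reduces the problem to the effect of a single generator, and that effect is read off from four words in a free groupoid.

## 1. Introduction

### The theorem

A *circle diagram* is a family $C_1,\dots,C_n$ of smooth simple closed curves in general position on an oriented surface. It defines the right-angled Artin group
$$G=\langle a_1,\dots,a_n\mid a_ia_j=a_ja_i\ \text{ if } C_i\cap C_j=\emptyset\rangle .$$

Thicken each $C_i$ to a thin annulus $A_i$, so that $\bigcup A_i$ is a regular neighbourhood of the diagram. Call the two sides of $C_i$ in $A_i$ *upper* and *lower*. In $A_i$, away from the other annuli, choose a small disc that $C_i$ cuts into two halves, and let $B_i$ be its boundary. Remove a small open disc, a *hole*, from each half. Doing this for every $i$ turns $\bigcup A_i$ into a compact surface $S$, possibly disconnected.

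Let $D_i$ run parallel to the upper boundary of $A_i$, above $B_i\cup C_i$. Thus $C_i$ and $D_i$ enclose the upper hole. Writing $\tau$ for a Dehn twist, put
$$T_i=\tau_{B_i},\qquad P_i=\tau_{D_i}^{2}\tau_{C_i}^{-2},\qquad f_i=T_iP_iT_i .$$
Since $f_i$ is supported in $A_i$, the rule $a_i\mapsto f_i$ defines an action of $G$ on $S$.

Let $\widehat S$ be a compact orientable surface with finitely many punctures, possibly disconnected and possibly with boundary. Let $\mathrm{PMod}(\widehat S)$ be the subgroup of its mapping class group generated by Dehn twists. This group is finitely generated. We write $|\cdot|$ for word length.

**Theorem** (Crisp–Wiest [CW]). *If $S\hookrightarrow\widehat S$ is an embedding that is $\pi_1$-injective on each component, then the homomorphism*
$$\varphi\colon G\to \mathrm{PMod}(\widehat S),\qquad a_i\mapsto f_i,$$
*is injective and is a quasi-isometric embedding.*

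The embeddings into pure braid groups and into the group of area-preserving diffeomorphisms of the disc follow from this; see Section 5.

### Previous proofs

Crisp and Wiest follow curve diagrams in minimal position. They analyse all powers $f_i^p$ through a sequence of pictures. They then carry a transversality condition through an induction on reduced words, using the theorem that two reduced words for the same element differ by shuffles. I know of no other proof of the theorem as stated.

Clay, Leininger and Mangahas [CLM] proved that sufficiently high powers of partial pseudo-Anosov maps with disjoint or overlapping supports generate quasi-isometrically embedded right-angled Artin groups. Runnels [Ru] obtained effective powers and allowed Dehn twists. See [OP] for hierarchically hyperbolic groups. These results cover many more configurations, but they require powers. The proofs in [CLM] and [Ru] rest on the Masur–Minsky distance formula.

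Kim and Koberda [KK] combined [CLM] with an algebraic construction to embed every right-angled Artin group quasi-isometrically in a pure braid group. Injectivity for various powers of mapping classes, without a metric conclusion, is proved in [CP, Fu, Ko, Se].

### What is new

The theorem is not new. We also keep the plan of [CW], which is to show that some curve grows exponentially in $|g|$ under $g\in G$. The new part is the proof of this growth, where the difficulty lies. It has two ingredients.

1. A quantitative ping-pong lemma (Lemma 1), whose hypotheses involve only the single letters $a_i^{\pm1}$.
2. A count of subwords of length two or three that satisfies those hypotheses (Lemma 3).

As a result, no power of $f_i$ is ever computed. We do not use minimal position, a transversality induction, the shuffle theorem, pseudo-Anosov theory or curve complexes.

Several ideas are borrowed. Looking for subwords in the fundamental groupoid comes from Crisp and Paris [CP]. The blocks in Lemma 1 are those of Cartier and Foata [CF]. Ping-pong lemmas giving injectivity for right-angled Artin groups are due to Crisp and Farb and to Koberda [Ko]. The version in [Ru] uses a block form credited to M. Kapovich.

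Beyond elementary surface topology, the proof of the theorem uses two textbook facts:

- Right-angled Artin groups are torsion-free [Ch].
- A finitely generated non-elementary Fuchsian group without parabolics has compact convex core [Be, Chapter 10].

## 2. Ping-pong with doubling

A *letter* is one of the elements $a_i^{\pm1}$. Two letters with indices $i$ and $j$ are *independent* if $C_i\cap C_j=\emptyset$. Otherwise they are *dependent*; this includes the case $i=j$.

**Lemma 1.** *Let $G$ act on a set $X$. Suppose that each letter $s$ has a function $N_s\colon X\to[0,\infty)$ such that, for all $x\in X$,*

- **(a)** *$N_t(sx)\ge N_t(x)$ if $s,t$ are independent;*
- **(b)** *$N_t(sx)\ge 2N_s(x)$ if $s,t$ are dependent and $t\ne s^{-1}$.*

*Then for every $g\in G$ there are letters $s,t$ such that $N_t(gx)\ge 2^{|g|/n}N_s(x)$ for all $x\in X$.*

*Proof.* Assume $g\neq1$, and read a shortest word for $g$ from right to left. Give each letter a *height*: one more than the largest height of a dependent letter to its right, or $1$ if there is none. Let $h$ be the largest height. Letters of equal height are pairwise independent, so $|g|\le nh$.

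A letter is independent of every higher letter to its right. We can therefore sort the word by commutations into the form $g=F_h\cdots F_1$, where the block $F_r$ consists of the letters of height $r$.

Choose a letter $s_h$ of $F_h$. For $r=h-1,\dots,1$, the definition of height provides a letter $s_r$ of $F_r$ such that $s_r$ and $s_{r+1}$ are dependent. We have $s_{r+1}\ne s_r^{-1}$, since otherwise these letters could be made adjacent and cancelled. Put $s_{h+1}=s_h$.

Write $F_r=s_rF_r'$. By (b) and then (a),
$$N_{s_{r+1}}(F_ry)\ \ge\ 2N_{s_r}(F_r'y)\ \ge\ 2N_{s_r}(y)\qquad(y\in X,\ 1\le r\le h).$$
Hence $N_{s_h}(gx)\ge2^hN_{s_1}(x)$. ∎

## 3. Counting crossings

The surface $S$ deformation retracts onto the four-valent graph
$$\Gamma=\bigcup_i\,(B_i\cup C_i).$$
Let $X$ be the set of nontrivial free homotopy classes of oriented loops in $S$. We identify each $\gamma\in X$ with its cyclically reduced edge loop in $\Gamma$, and write $|\gamma|$ for its number of edges. Subpaths are read cyclically and counted with multiplicity. A bar denotes reversal.

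Fix $i$, and drop it from the notation when convenient. The curve $B$ meets $C$ in two vertices $v$ and $w$. Three edges run from $v$ to $w$: the upper arc $u$ of $B$, the arc $m$ of $C$ between the holes, and the lower arc $\ell$ of $B$. The rest of $C$ is a path $z$ from $w$ to $v$. Its interior vertices are the points where $C$ meets the other $C_j$. Up to homotopy,
$$B=u\bar\ell,\qquad C=mz,\qquad D=uz .$$

```
  ---------------------------------|------   D
              u                    |
          .--->---.                |
         /    o    \               |
  -->---v-----m-->--w----->--------p--->--   C
   z     \    o    /      z        |
          '--->---'                |         (o = hole)
              ℓ                   C_j
```

### How the twists act

Let $K$ be a subgraph of $\Gamma$. A loop $\gamma\in X$ not contained in $K$ has the form $e_1\alpha_1\cdots e_r\alpha_r$, where the $e_k$ are edges outside $K$ and each $\alpha_k$ is trivial or a reduced path in $K$. We call $e_k\alpha_ke_{k+1}$, with indices mod $r$, a *$K$-passage* with *middle* $\alpha_k$.

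Say that a homeomorphism $H$ of $S$ *acts along $K$* if it fixes $K$ pointwise, fixes all vertices, and sends each oriented edge $e$ outside $K$ to
$$\lambda_e\,e\,\lambda_{\bar e}^{-1}$$
up to homotopy rel endpoints. Here the *prefix* $\lambda_e$ is a loop in $K$ at the initial vertex of $e$. It is taken to be trivial if that vertex is not in $K$.

**Lemma 2.** *If $H$ acts along $K$, then $H\gamma$ is obtained from $\gamma$ by replacing each middle $\alpha_k$ with the reduced form of $\lambda_{\bar e_k}^{-1}\alpha_k\lambda_{e_{k+1}}$. In particular, a subpath of length at least two with no interior vertex in $K$ survives in $H\gamma$.*

*Proof.* We only have to see that no $e_k$ cancels. If $e_{k+1}=\bar e_k$, then $\alpha_k$ is nontrivial because $\gamma$ is reduced. It is replaced by a conjugate, which is again nontrivial. ∎

A Dehn twist changes an arc by inserting a copy of the twisting curve at each intersection with that curve. This gives the following two descriptions.

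**Powers of $T$ act along $B$.** Twist about a copy of $B$ pushed slightly outwards. This copy meets $\Gamma$ only near the two ends of $z$. So under $T^k$, an edge leaving $B$ along $z$ or $\bar z$ acquires a prefix that goes $|k|$ times round $B$. All other prefixes are trivial.

**The maps $P^{\pm1}$ act along $C\cup u$.** Twist about $D$ and about a copy of $C$ pushed slightly downwards. An edge leaving $C\cup u$ upwards crosses the first curve, and an edge leaving downwards crosses the second. The twists have opposite signs and the crossings have opposite directions. The respective prefixes are therefore $(uz)^{2\eta}$ and $(mz)^{2\eta}$, read cyclically from the vertex in question, with one common sign $\eta=\pm1$.

### The count

An *$i$-crossing* of $\gamma$ is a subpath that goes across $C_i\cup u$ by following another curve of $\Gamma$. Precisely, it is one of the following.

- **Type I:** two consecutive edges of some $C_j$, $j\neq i$, whose common vertex lies on $C_i$.
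- **Type II:** the path $\bar\ell u\bar\ell$ in $B_i$, or its reverse.

Every $i$-crossing is a $(C_i\cup u)$-passage, and its interior vertices lie on $C_i$. Let $\nu_i(\gamma)$ be the number of $i$-crossings of $\gamma$.

Distinct $i$-crossings begin at distinct positions of $\gamma$. Also, the loop $B_i=u\bar\ell$ has exactly one $(C_i\cup u)$-passage, namely $\bar\ell u\bar\ell$. Hence
$$\nu_i(\gamma)\le|\gamma|,\qquad \nu_i(B_i)=1. \tag{1}$$

**Lemma 3.** *For $s=a_i^{\varepsilon}$ with $\varepsilon=\pm1$, put $N_s(\gamma)=\nu_i(T_i^{\varepsilon}\gamma)$. These functions satisfy (a) and (b).*

*Proof.* Let $s=a_i^\varepsilon$ and $t=a_j^\delta$. The letter $s$ acts as $f_i^\varepsilon=T_i^\varepsilon P_i^\varepsilon T_i^\varepsilon$.

**(a)** Here $C_j$ is disjoint from $B_i\cup C_i$, so all $j$-crossings survive $f_i^\varepsilon$ by Lemma 2. Since $T_j$ commutes with $f_i$,
$$N_t(s\gamma)=\nu_j(f_i^\varepsilon T_j^\delta\gamma)\ge\nu_j(T_j^\delta\gamma)=N_t(\gamma).$$

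**(b)** We compute what $P_i^\varepsilon$ does to the middle of an $i$-crossing. Up to reversal, the crossing is either $\bar\ell u\bar\ell$ or passes upwards through a vertex $p$ of $z$. In the second case write $z=\rho\sigma$, cut at $p$. By Lemma 2, the new middle is one of four reduced paths, according to the type and the sign $\eta$:
$$
\begin{aligned}
\text{Type I:}\qquad(\sigma m\rho)^{-2}(\sigma u\rho)^{2}&=\bar\rho\;\bar m\bar z\bar m\;uzu\;\rho,\\
(\sigma m\rho)^{2}(\sigma u\rho)^{-2}&=\sigma\;mzm\;\bar u\bar z\bar u\;\bar\sigma,\\[4pt]
\text{Type II:}\qquad(mz)^{-2}\,u\,(zm)^{2}&=\bar z\bar m\bar z\bar m\;u\;zmzm,\\
(mz)^{2}\,u\,(zm)^{-2}&=mzmz\;u\;\bar m\bar z\bar m\bar z .
\end{aligned}
$$
Each of these paths contains two copies of $z^{\pm1}$, and each contains a copy of $(mzm)^{\pm1}$.

The loop $T_i^\varepsilon\gamma$ has $N_s(\gamma)$ $i$-crossings. So the loop $\gamma'=P_i^\varepsilon T_i^\varepsilon\gamma$ contains $N_s(\gamma)$ non-overlapping subpaths from this list, up to reversal. Moreover,
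$$N_t(s\gamma)=\nu_j(T_j^\delta T_i^\varepsilon\gamma').$$
There are two cases.

*Case 1: $j\ne i$ and $C_j$ meets $C_i$.* Each copy of $z^{\pm1}$ in $\gamma'$ contains a $j$-crossing of type I. Its interior vertex lies on neither $B_i$ nor $B_j$, so it survives $T_j^\delta T_i^\varepsilon$. Hence $N_t(s\gamma)\ge2N_s(\gamma)$.

*Case 2: $t=s$.* Now $T_j^\delta T_i^\varepsilon=T_i^{\pm2}$. Each copy of $(mzm)^{\pm1}$ in $\gamma'$ contains two $B$-passages with trivial middle, one at $v$ and one at $w$. The map $T_i^{\pm2}$ replaces these middles by $(u\bar\ell)^{\pm2}$ and $(\bar\ell u)^{\pm2}$. Each of the new middles contains an $i$-crossing of type II. Again $N_t(s\gamma)\ge2N_s(\gamma)$. ∎

## 4. Proof of the theorem

Let $g\in G$. By Lemmas 1 and 3 there are letters $s=a_i^\varepsilon$ and $t=a_j^\delta$ with $N_t(gB_i)\ge2^{|g|/n}N_s(B_i)$. Since $T_i$ fixes $B_i$, (1) gives
$$|T_j^\delta gB_i|\ \ge\ 2^{|g|/n}. \tag{2}$$

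It remains to apply the standard upper bound on the growth of curves. Each component of $\widehat S$ that meets $S$ has nonabelian fundamental group. Give its interior a complete hyperbolic metric in which every end is a funnel. For $\gamma\in X$, let $L(\gamma)$ be the length of the closed geodesic freely homotopic to $\gamma$ in $\widehat S$.

Let $S_0$ be a component of $S$. By $\pi_1$-injectivity, $\pi_1S_0$ is a finitely generated non-elementary Fuchsian group without parabolics. So the convex core $Y$ of $\mathbb H^2/\pi_1S_0$ is a compact surface, and it contains all closed geodesics of this cover. By compactness, a homotopy equivalence $Y\to\Gamma\cap S_0$ inducing the identity on $\pi_1S_0$ can be chosen Lipschitz. Hence there is a constant $c$ with
$$|\gamma|\le c\,L(\gamma)\qquad(\gamma\in X). \tag{3}$$

Choose a finite symmetric generating set of $\mathrm{PMod}(\widehat S)$ containing $T_1,\dots,T_n$. Its elements are represented by compactly supported diffeomorphisms of the interior that preserve each component. These are all $\Lambda$-Lipschitz for some $\Lambda>1$, so each multiplies $L$ by at most $\Lambda$. Together with (2) and (3), this gives
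$$2^{|g|/n}\ \le\ c\,\Lambda^{|\varphi(g)|+1}\max_iL(B_i).$$
Taking logarithms,
$$|g|\le c_1|\varphi(g)|+c_2, \tag{4}$$
with $c_1,c_2$ independent of $g$. In the other direction, $|\varphi(g)|\le|g|\max_i|\varphi(a_i)|$. So $\varphi$ is a quasi-isometric embedding.

By (4) the kernel of $\varphi$ is finite. It is therefore trivial, since $G$ is torsion-free. ∎

## 5. Braids and diffeomorphisms

For completeness we derive the embeddings of right-angled Artin groups that [CW] deduces from the theorem. Nothing in this section is new. The averaging argument is that of Gambaudo–Lagrange [GL] and Benaim–Gambaudo [BG].

The group $G$ has *planar type* if it has a circle diagram in the interior of the unit disc $\mathbb D$. Let $\mathcal D$ be the group of area-preserving diffeomorphisms of $\mathbb D$ that are the identity near the boundary. This group is path-connected. Its $L^2$ metric is $d(\phi,\psi)=\|\phi^{-1}\psi\|$, where $\|\phi\|$ is the infimum of $\int_0^1\|\dot\phi_t\|_{L^2}\,dt$ over smooth paths in $\mathcal D$ from the identity to $\phi$.

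**Corollary** [CW]. *Every right-angled Artin group embeds quasi-isometrically in the mapping class group of a closed connected orientable surface. If it has planar type, it also embeds quasi-isometrically in some pure braid group $PB_k$ and in $\mathcal D$.*

*Proof.* **Closed surfaces.** Take one oriented annulus for each generator, and plumb two annuli once whenever their generators do not commute. The core curves form a circle diagram for the group. Form $\widehat S$ by gluing one connected planar surface to all of $\partial S$. No component of $\widehat S\setminus S$ is a disc, so the inclusion is $\pi_1$-injective and the theorem applies.

**Braids.** If $S\subset\mathbb D$, puncture each component of $\mathbb D\setminus S$ once. The theorem applies to the resulting $k$-punctured disc $\widehat S$, and $\mathrm{PMod}(\widehat S)\cong PB_k$ [FM, Chapter 9].

**Diffeomorphisms.** Each twisting curve has a thin collar with coordinates $(\theta,r)$ in which the area form is $d\theta\wedge dr$. The twist $(\theta,r)\mapsto(\theta+\chi(r),r)$, where $\chi$ rises from $0$ to $2\pi$ inside the collar, preserves area. Thus $\varphi$ lifts to a homomorphism $f\colon G\to\mathcal D$, which is injective because $\varphi$ is. Since $\|f(g)\|\le|g|\max_i\|f_i\|$, by (4) it suffices to bound $|\varphi(g)|$ by an affine function of $\|f(g)\|$.

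The image of $f$ fixes pointwise small disjoint round discs $U_1,\dots,U_k$ about the punctures. Let $\phi_t$ be a path in $\mathcal D$ from the identity to $f(g)$, and let $x\in U=\prod_a U_a$. Join the loop $t\mapsto(\phi_t(x_1),\dots,\phi_t(x_k))$ to the punctures by a segment in $U$. The resulting braid does not depend on $x$, by continuity, and it corresponds to $\varphi(g)$. Put
$$V(x)=\sum_{a<b}\int_0^1\Big|\frac{d}{dt}\arg\big(\phi_t(x_a)-\phi_t(x_b)\big)\Big|\,dt .$$

Cut $[0,1]$ into at most $V(x)+1$ intervals, each contributing at most $1$ to $V(x)$. On each interval, every difference $\phi_t(x_a)-\phi_t(x_b)$ stays in a convex sector that misses $0$. So the straight-line homotopy to the linear motion with the same endpoints has no collisions. Including the two joining segments, the braid is a concatenation of at most $V(x)+3$ linear motions.

Project in a fixed direction in which the punctures have distinct images. After a small perturbation of the intermediate configurations, we obtain a braid diagram in which each pair of strands crosses at most once per linear motion. The braid therefore has length at most $\binom k2(V(x)+3)$ in the Artin generators. Since $PB_k$ has finite index in the braid group,
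$$|\varphi(g)|\le c_3\,(V(x)+3)\qquad(x\in U), \tag{5}$$
with $c_3$ independent of $g$, of the path and of $x$.

For every $y_0\in\mathbb D$ we have $\int_{\mathbb D}|y-y_0|^{-1}dy\le4\pi$. As $\phi_t$ preserves area,
$$\int_UV(x)\,dx\ \le\ \sum_{a\ne b}\int_0^1\!\!\int_{\mathbb D^k}\frac{|\dot\phi_t(x_a)|}{|\phi_t(x_a)-\phi_t(x_b)|}\,dx\,dt\ \le\ 4k^2\pi^{k-1}\int_0^1\|\dot\phi_t\|_{L^1}\,dt .$$
Average (5) over $U$, use $\|\cdot\|_{L^1}\le\sqrt\pi\,\|\cdot\|_{L^2}$, and take the infimum over paths. This gives $|\varphi(g)|\le c_4\|f(g)\|+3c_3$ for a constant $c_4$, as required. ∎
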